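\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ec}{\mathsf E}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Rigorous bounds on the phase boundary of one dimensional bosons
with strong disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a chain of quantum rotors with charging energy $U$ and
independent Josephson couplings of density $(1+\alpha)J^\alpha$ on $(0,1]$.
We prove that it has a superfluid phase, with algebraic correlations and
nonzero compressibility, if and only if $\alpha>0$. The critical charging
energy then obeys $c\zeta^3\le U_c\le\pi^2\zeta^3$, where
$\zeta=\alpha/(1+\alpha)$ and $c>0$ is an absolute constant. The boundary is
therefore cubic in $\alpha$, as the weak-link criterion of Pollet, Prokof'ev
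and Svistunov suggests, and not quadratic as real-space decimation predicts.
For small $U$ above the upper bound we prove that the chain is a Mott glass.
\end{abstract}
\maketitle

Interacting bosons in a random one dimensional medium describe Josephson
junction chains, thin superconducting wires and cold gases in rough
potentials~\cite{gs}. A current in one dimension cannot avoid an obstacle, so
a few very weak junctions can decide whether the whole system is superfluid.
Two competing renormalization group (RG) theories describe this regime, and
neither is rigorous. In this letter we construct an RG in which every step is
an inequality, and use it to locate the transition.

The setting is the particle-hole symmetric rotor chain
\be
H=\frac U2\sum_j n_j^2-\sum_jJ_j\cos(\varphi_{j+1}-\varphi_j),\qquad
n_j=-i\,\partial/\partial\varphi_j, \label{model}
\ee
with independent, identically distributed (i.i.d.) couplings $J_j\in(0,1]$.
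We write $\E$ and $\Prob$ for disorder averages and probabilities. The main
example is the power law
\be
P(J)=(1+\alpha)J^\alpha,\qquad \alpha>-1,\qquad
\zeta\equiv\alpha/(1+\alpha). \label{law}
\ee

Altman, Kafri, Polkovnikov and Refael~\cite{akpr} studied this chain by
real-space decimation. They found a transition between a superfluid and an
incompressible gapless Mott glass, governed by the classical point
$U=\alpha=0$. Their separatrix is $f_0=g_0-\ln g_0-1$, with $g_0=1+\alpha$
and $f_0\simeq U$, which gives $U_c\simeq\alpha^2/2$. Pollet, Prokof'ev and
Svistunov~\cite{pps}, and later Yao {\it et al.}~\cite{yao}, argued that
phonons weaken each link by the Kane-Fisher mechanism~\cite{kf}. In their
theory a strongly disordered superfluid is destroyed when its Luttinger
parameter falls to $1/\zeta$. The harmonic value of this parameter is
\be
K_0=\pi\,(U\,\E J^{-1})^{-1/2},
\ee
and $\E J^{-1}=1/\zeta$ for $\alpha>0$, so their criterion suggests
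$U_c\propto\zeta^3$. Simulations have been interpreted in favor of both
pictures~\cite{num}.

Much less has been proved. The Kosterlitz-Thouless (KT) phase of the clean XY
model was established by Fr\"ohlich and Spencer~\cite{fs} and again in
Refs.~\cite{new}. It survives independent dilution of the two dimensional
lattice~\cite{dilute}. In (\ref{model}), however, each weak junction is an
infinite line in space-time. Klein and Perez~\cite{kp} proved localization of
random rotors at sufficiently weak coupling. We know of no earlier proof of a
superfluid phase when the $J_j$ are not bounded away from zero.

To state our results, let $H_I$ be the Hamiltonian of an open interval $I$,
with ground state $|0\rangle$ and energy $E_0$. Define
\be
G_I(i,j;\tau)=\langle0|e^{-i\varphi_i}e^{-|\tau|(H_I-E_0)}e^{i\varphi_j}|0\rangle,
\qquad \chi_I(i,j)=\int_{-\infty}^{\infty}G_I(i,j;\tau)\,d\tau .
\ee
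This is the limit $\varepsilon\to0$ of a classical XY correlation with
couplings $\varepsilon J_j$ in space and $1/\varepsilon U$ in time. By
Ginibre's inequality~\cite{ginibre} it increases with $I$ and with each
$J_j$, and decreases with $U$. Its limit for $I\to\mathbb Z$ is $G$. Let
$X_N=\chi_{[1,N]}(1,N)$ be the end-to-end susceptibility, and let $\Delta_N$
be the energy needed to add one boson to $[1,N]$. By the Perron-Frobenius
theorem, $\Delta_N$ is the decay rate of $G_{[1,N]}(i,i;\tau)$ for every $i$.
The compressibility is measured by $1/(N\Delta_N)$.

{\em Theorem 1.} There are absolute constants $c,C>0$ with the following
property. Suppose that for some $\sigma\in(0,1]$
\be
\nu\equiv\big(U\,\E J^{-1-\sigma}\big)^{1/2}\le c\,\sigma. \label{cond}
\ee
Then almost surely $G(0,0;\tau)\ge\tau^{-C\nu}$ and $X_N\ge N^{-C\nu}$ for
all large $\tau$ and $N$. Moreover $\Prob(\Delta_N>AU/N)\le CA^{-1/2}$ for
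all $A,N\ge1$.

{\em Theorem 2.} Suppose that
$\limsup_{x\to0}x^{-1-\alpha}\,\Prob(J\le x)>0$ for some $\alpha>0$, and that
$K_0<1/\zeta$. Then there is $c'>0$ such that almost surely
$X_N\le e^{-c'N}$ and $\Delta_N\ge c'/\ln N$ for all large $N$, and
$G(0,j;\tau)=O(e^{-c'(|j|+\sqrt{|\tau|})})$.

Let $U_c$ be the value of $U$ below which the local susceptibility
$\int G(0,0;\tau)d\tau$ is almost surely infinite. If $\E J^{-1}=\infty$,
then $K_0=0$ and the tail condition of Theorem 2 holds with every positive
exponent, so $U_c=0$. For the law (\ref{law}) with $\alpha>0$, the choice
$\sigma=\zeta/2$ gives $\E J^{-1-\sigma}\le2/\zeta$. With a new absolute
constant $c$ we obtain our main result,
\be
U_c=0\quad(\alpha\le0),\qquad\qquad
c\,\zeta^3\le U_c\le\pi^2\zeta^3\quad(\alpha>0). \label{main}
\ee
At small $\alpha$, most of the superfluid region of Ref.~\cite{akpr} is thus
insulating.

For small $U$ the insulator of Theorem 2 is the Mott glass predicted there.
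Indeed, for the law (\ref{law}), a long chain almost surely contains a stretch
of order $\ln N$ bonds with $J\ge1/2$. Theorem 1 for the constant coupling
$1/2$ bounds the gap of this stretch, and hence gives $\Delta_N=O(1/\ln N)$.
Thus $\Delta_N$ is exactly of order $1/\ln N$. By monotonicity, Theorem 1 also
holds for arbitrary charging energies $U_j\le U$, and Theorem 2 for
$U_j\ge U$.

\medskip
We begin with the superfluid. The idea is to write the chain in terms of
integer heights and make them real, scale by scale, which removes the
vortices. A weak junction keeps its integer heights until enough time steps act
in parallel to make it strong.

Let $h_j$ be the charge to the left of bond $j$. Divide a time circle of length
$T$ into steps $\varepsilon$, with $1/\varepsilon$ an integer. In the Trotter
formula we may replace $e^{\varepsilon J\cos\theta}$ by
$\sum_n(\varepsilon J/2)^{n^2}e^{in\theta}$, since they agree to first order
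in $\varepsilon$. The heights then have weight $e^{-Q/2}$, with
\be
Q=\sum_{s}\Big\{\varepsilon U\sum_{j=1}^N[h_j(s)-h_{j-1}(s)]^2
+2\sum_{j=1}^{N-1}\ln\frac2{\varepsilon J_j}\,
[h_j(s+\varepsilon)-h_j(s)]^2\Big\}. \label{height}
\ee
The boundary values are $h_N=0$ and $h_0(s)=q\,{\bf 1}_{0<s\le\tau}$. If
$Z(q)$ is the partition function, $G_{[1,N]}(1,1;\tau)$ is the limit of
$Z(1)/Z(0)$ as $\varepsilon\to0$ and then $T\to\infty$. All bounds below are
uniform in these limits.

More generally, a {\em Gaussian model} has finitely many variables $\xi$, each
real or integer, and a nonnegative quadratic form $Q(\xi,q)$ that is positive
definite at $q=0$. We write $Z(q)$ and $\av{\cdot}_q$ for its partition
function and averages, and set $\cG=Z(1)/Z(0)$.

Our starting point is the duplication argument of
Refs.~\cite{ginibre,dup,rsd}. Take two copies of the model and pass to their
sum and difference. The weight factorizes, and the new variables are coupled
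only by having the same parities $\pi$ in their integer components. Let
$[\Phi]_{\pi,p}$ be the sum and integral of $\Phi e^{-Q(\xi,p)/4}$ over $\xi$
with parities $\pi$. Up to a constant Jacobian, for any linear form
$L(\xi,q)$,
\[
Z(q)Z(q')=\sum_\pi[1]_{\pi,q+q'}[1]_{\pi,q-q'},\qquad
Z(1)Z(0)\big(\av{\cos L}_0-\av{\cos L}_1\big)=2\sum_\pi[\sin(L/2)]_{\pi,1}^2 .
\]
The first identity and the Cauchy-Schwarz inequality give
$Z(q)^2Z(1)^2\le Z(q+1)Z(q-1)Z(0)^2$. Therefore
\be
\av{\cos L}_1\le\av{\cos L}_0,\qquad Z(q)/Z(0)\ge\cG^{\,q^2}. \label{basic}
\ee
Since $Z(q)$ is bounded, $\cG\le1$. We derive three rules from (\ref{basic}).
The first is a form of the monotonicity theorems of Regev and
Stephens-Davidowitz~\cite{rsd}.

{\em Rule 1 (substitution).} Let $\xi=\Xi(\xi',q)$ be a linear map from the
variables of a second Gaussian model that assigns integers to all integer
variables. If $Q(\Xi(\xi',q),q)\le Q'(\xi',q)$ as quadratic forms, then
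$\cG\ge\cG'$.

{\em Proof.} For small $L$, (\ref{basic}) gives $\av{L^2}_1\ge\av{L^2}_0$, so
adding a nonnegative form to $Q$ can only lower $\cG$. Apply this to
$Q+\theta Q'+t|\xi-\Xi(\xi',q)|^2$. At $t=0$ its ratio is at most $\cG$. As
$t\to\infty$ the ratio tends to that of
$Q\circ\Xi+\theta Q'\le(1+\theta)Q'$. Now let $\theta\to0$. $\square$

In particular we may impose equalities between heights. If they are
incompatible with $q=1$, we put $\cG=0$.

{\em Rule 2 (release of an integer).} Let an integer variable $h$ enter $Q$
only through $\sum_ic_i(h-h_i)^2$, where $c_i\ge0$ and $\kappa=\sum_ic_i$
satisfies $2e^{-2\pi^2(1/\kappa-1)}\le\delta<1$. Then
$\cG\ge(1-\delta)\cG_{\rm real}+\delta\,\cG_{\rm eq}$. Here $h$ is made real
in $\cG_{\rm real}$, and all $h_i=h$ are imposed in $\cG_{\rm eq}$.

{\em Proof.} Complete the square, so that $h$ appears only in
$\kappa(h-L)^2$ with $L=\sum c_ih_i/\kappa$. Let $\cG_\kappa$ be the ratio as
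a function of the coefficient of this square. Poisson summation gives
\[
1-\frac{\cG_\kappa}{\cG_{\rm real}}=
\frac{\sum_ke^{-2\pi^2k^2/\kappa}\big(\av{\cos2\pi kL}_0-\av{\cos2\pi kL}_1\big)}
{\sum_ke^{-2\pi^2k^2/\kappa}\av{\cos2\pi kL}_0},
\]
where the averages are for real $h$ and do not depend on $\kappa$. For
$\kappa\le1$ the denominator lies between $0.9$ and $1.1$. In the numerator
the term $k=0$ vanishes and the others are nonnegative. The left side is
therefore at most $\delta$ times its value at $\kappa=1$. Finally
$\cG_1\ge\cG_{\rm eq}$ by Rule 1, because the equalities force $h=L$.
$\square$

The third rule concerns junctions. A {\em link weight} is either the {\em cut}
${\bf 1}_{n=0}$, or a summable log-concave function $f(n)=Z(n)/Z(0)$ of some
Gaussian model. A factor $f(h-h')$ can be part of a Gaussian model, with its
own hidden variables. Link weights are even. They are closed under products
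(series connection) and normalized convolutions (parallel connection).

Let $V(f)$ be the variance of the distribution proportional to $f$. It adds
under convolution, like a conductance. Put $a=f(1)$. Then
$V\ge2a/(1+2a)$. Since $f(n)a^{-|n|}$ decreases with $|n|$, comparison with
the weight $a^{|n|}$ gives $V\le2a/(1-a)^2$. Hence
\be
V\ge\tfrac23a,\qquad a\ge\tfrac14\min(V,1),\qquad
a\to1\ \text{ as }V\to\infty. \label{aV}
\ee
For each $V_0\ge1$ there is also a constant $C$ such that
\be
V\big(fe^{-\kappa n^2/2}\big)\ge e^{-C\kappa}\min(V(f),V_0)\qquad(\kappa\ge0).
\label{damp}
\ee
To see this, suppose $V\le V_0$. The tail probabilities $P_i$ of $n\ge i$ are
log-concave, with $P_0\ge1/2$ and $P_l\le V/2l^2$. So $P_{i+l}\le P_i/2$ for
$i\ge0$ and $l=\lceil\sqrt{2V_0}\,\rceil$. As $P_1\le V/2$, we get
$\av{n^4}\le2CV$, and thus $dV/d\kappa=-\frac12{\rm Var}(n^2)\ge-CV$.

{\em Rule 3 (healing).} Fix $\kappa>0$ and $0<\delta<1$, and let
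$g(n)=e^{-\kappa n^2/2}$. If $V(f)$ exceeds a threshold depending only on
$\kappa$ and $\delta$, then any model containing the weight $f$ obeys
$\cG[f]\ge(1-\delta)\cG[g]+\delta\,\cG[{\rm cut}]$.

{\em Proof.} Let $\psi=[(1-\delta)g+\delta{\bf 1}_{n=0}]/f$. The Fourier
series of $g$ is positive, and $a^{n^2}\le f(n)\le1$ by (\ref{basic}). Thus
\[
\sum_n\psi(n)e^{in\theta}\ge\delta-\sum_ng(n)(a^{-n^2}-1)\ge0
\]
when $a$ is close to $1$. Then $\psi$ is a positive mixture of cosines, and
(\ref{basic}) gives $\cG[f]\ge\cG[f\psi]$. The latter is a convex combination
of $\cG[g]$ and $\cG[{\rm cut}]\le\cG[g]$. The cut has weight at most $\delta$
in it, because it has the smaller $Z(0)$. $\square$

We read Rules 2 and 3 as tossing an independent {\em coin} that fails with
probability $\delta$. Averages over coins, at fixed disorder, are written
$\Ec$. We use Harris's inequality~\cite{harris}: for nonnegative decreasing
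functions of the failures, the average of a product is at least the product of
the averages. Related comparisons between annealed and quenched models appear
in Refs.~\cite{dilute}.

\medskip
We now describe the models on which the RG acts. A {\em network} has a height
at each node $(x,s)$ of a square lattice, periodic in $s$. Its plaquettes are
called {\em cells}, and distances between cells are in the maximum norm.
{\em Strip} $x\ge1$ consists of the cells between columns $x-1$ and $x$. Each
cell adds to $Q$ the squared height differences along its four sides, with
nonnegative coefficients. Every horizontal side has a positive total
coefficient.

A cell may be {\em frozen}, meaning that its corners are equal and integer. A
strip may carry a {\em link} on its left edge, meaning that the heights there
are integer and each time step has a link weight. All other heights are real.
Column $0$ is prescribed as in (\ref{height}), with $\tau$ measured in the
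current time steps, and counts as a link without weights. The network is cut
off on the right by a column of zeros.

The disorder alone determines the positions of the links and two labels. Each
strip has a label $\rho>0$, which plays the role of an inverse Luttinger
parameter. It is at most $3$, and at most $1$ on strips without a link. Each
link other than column $0$ has a {\em mass} $m\ge1$, roughly the number of
steps it needs to heal. Such masses are familiar from percolation with line
defects~\cite{perc}.

The coins determine which cells are frozen, a {\em load} $\lambda\ge0$ for
each cell, and a number $t\ge0$ for each time step of a link. These data are
defined on the whole half line, regardless of the cutoff. Each cell owns some
coins. We maintain four properties.

(H1) The coefficients of a cell sum to at most $r\lambda$, and $\lambda\le2$
unless the cell is frozen. Each link weight has $V\ge V_0t$.

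(H2) The load, the indicator of being frozen, and $-t$ are nondecreasing in the
failures. Their law is invariant under time translations. They depend only on
coins owned within distance $1$ of their cell, so data at distance $3$ or more
are independent.

(H3) In strip $x$ let $\mu$ and $v$ be the mean and variance of $\lambda$, and
let $p$ be the probability that a cell is frozen. Put $e=\mu+4C_0(v+p)$. For
every interval $I$ of strips, with $I^+$ its enlargement by one strip on each
side,
\be
\sum_{x\in I}e(x)\le e_0\sum_{x\in I^+}\rho(x). \label{H3}
\ee
In particular $e\le9e_0$.

(H4) For each link of mass $m$ there is an integer $0\le j\le m$ such that
$t\le b^{-j}$ and $\Ec\,t\ge b^{-j}e^{-\delta(1+m-j)}$.

All the constants are absolute, and are chosen in the following order. First,
$C_0\ge1$ is the numerical constant in (\ref{moments}) below. The scale factor
$b$ is an integer with $b\ge40C_0$. Next $e_0=1/(16C_0b^2)$ and
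$\delta=e_0/(200C_0)$. We take $r$ so small that Rule 2 applies for
$\kappa\le32r$. We take $V_0\ge1$ so large that Rule 3 applies with
$\kappa=re_0/4$ whenever $V\ge V_0/2$. A last large constant $D\ge2$ is fixed
below. The letter $C$ denotes constants that depend only on these.

For one RG step, divide the strips into consecutive {\em pieces} of two kinds.
A {\em block} has between $b$ and $3b+1$ strips, no link, and $\sum\rho\le b$.
A {\em zone} contains $n\ge1$ links, none of them in its {\em margins}, which
are its first $b$ and last $2b$ strips. The first piece is the zone containing
column $0$, and has no left margin. Each piece becomes one strip, and $b$ time
steps become one. A zone becomes a strip with a link. The new labels are
\be
\rho'_{\rm block}=\frac1b\sum_{\rm block}\rho,\qquad
\rho'_{\rm zone}=\frac1b\sum_{\rm margins}\rho,\qquad
m'=\sum_{i=1}^nm_i+D(n-1)-1+D\sum_{\rm zone}\rho. \label{labels}
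\ee
If $m'<1$ the link {\em heals}: it is removed, and $\rho'$ is raised to $1$.
The first zone has no mass and never heals. The sum of masses corresponds to
the product rule for couplings in Ref.~\cite{akpr}. The last term corresponds
to the Kane-Fisher renormalization of Ref.~\cite{pps}.

{\em Proposition.} Let a network satisfy (H1)--(H4), with $\tau$ and the time
period divisible by $b$. There is a coarse network satisfying (H1)--(H4) with
the new labels, such that $\cG\ge F\,\Ec'\cG'$. Here $\Ec'$ averages over new
coins, and $F\ge0$ is a decreasing function of the old failures with
\be
\Ec F\ge e^{-C\ell},\qquad \ell\equiv\sum_{\rm first\ zone}\rho
+\sum_{\rm first\ zone}m. \label{F}
\ee
To obtain the first $Y$ coarse strips, it suffices that the old network contain
the first $Y+1$ pieces.

{\em Proof.} The {\em core} of a zone is the zone without its first $4$ and
last $b$ strips. In the first zone only the last $b$ are removed. The
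{\em window} of a piece is the block itself, or the last $b$ strips of the
zone, together with the first $4$ strips of the next piece if that is a zone.
Windows have widths between $b$ and $4b$. Windows and cores tile the chain.
Each coarse cell inherits the coins owned by its piece during its $b$ time
steps. There are four stages.

(i) {\em Removing isolated frozen cells.} Give every cell a new coin. Call a
frozen cell {\em crowded} if, within distance $10$ of it, there are two frozen
cells at mutual distance at least $3$. Take an uncrowded frozen cell in a
window. The frozen cells within distance $10$ of it form a group that fits in a
$3\times3$ square. The concentric $5\times5$ square is within distance $3$ of
every cell of the group. It touches no link and no square of another group.

Freeze the inner square, so that it carries one integer variable. This variable
is coupled only through the $16$ surrounding unfrozen cells, so
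$\kappa\le32r$. Apply Rule 2, using the coin of one cell of the group. On
failure, freeze the $5\times5$ square. On success, restore separate real
heights on the inner square and substitute one of them for the common height.
Each difference to an outside neighbor is then a sum along at most $7$ sides.
By Cauchy-Schwarz and Rule 1, the cost is to add coefficients of total at most
$49\kappa<1600r$ in the $5\times5$ square.

(ii) {\em Coarse graining the windows.} Let $R$ be a window during $b$ time
steps. Substitute on $R$ the bilinear interpolation of its four corner heights,
which are the coarse heights. From the right edge of the last retained window
onward, substitute zero. By convexity, each squared difference in $R$ is at
most $b^{-2}$ times a convex combination of squared coarse differences. A valid
coarse load is therefore
\[
\lambda'=b^{-2}\Big[\sum_{R}\lambda+1600\,
\#\{\text{frozen cells within distance 3 of }R\}\Big].
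\]
In this definition and those below, ``frozen'' and ``crowded'' refer to the
network before stage (i). Freeze the coarse cell in three cases: if
$\lambda'>1$, if $R$ contains a crowded cell, or if a frozen cell within
distance $3$ of $R$ has a failed new coin. Every cell of $R$ that is frozen
after stage (i) then lies in a frozen coarse cell, so the substitution is
allowed.

These definitions are monotone. They involve only coins owned within distance
$15<b$ of the piece and its time steps. Thus (H1) and (H2) hold for the cells.

Let $R^*$ be the set of strips within distance $10$ of the window. With a
numerical constant $C_0$ independent of $b$,
\be
\mu'\le\frac1b\sum_{\rm window}\mu+\frac{C_0}b\sum_{R^*}p,\qquad
v'\le\frac{C_0}{b^3}\sum_{R^*}(v+p),\qquad
p'\le4v'+C_0b(\delta+e_0)\sum_{R^*}p. \label{moments}
\ee
The first bound is immediate, and implies $\mu'\le1/2$. The second holds
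because each term of $\lambda'$ is correlated with a bounded number of others.
In the third, $4v'$ is Chebyshev's bound on the event $\lambda'>1$. The term
with $\delta$ counts failed coins. The term with $e_0$ counts pairs of
independent frozen cells, using $p\le9e_0$.

Each strip lies in at most two sets $R^*$. Our constants satisfy
$10C_0b^{-2}\le1/4$ and $2C_0b^2(\delta+e_0)\le1/4$. Summing (\ref{moments})
over a coarse interval $I$ therefore gives $\sum_Ie'\le b^{-1}\sum e$, where
the last sum is over the union of the sets $R^*$. Apply (\ref{H3}) to each
component of this union. The enlarged components are disjoint, and lie in the
blocks and margins of the pieces in $I^+$. By (\ref{labels}), this proves
(H3) for the coarse network.

(iii) {\em Collapsing the cores.} This substitution is made together with that
of stage (ii). Consider first a zone other than the first. Give all interior
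columns of its core a common integer height $h(s)$. Its values at multiples of
$b$ are the coarse link heights, shared by the two adjacent windows. The two
outer columns of the core carry their linear interpolation in time.

Fix $b$ time steps. Every squared difference in the core is at most
$b\sum_s[h(s+1)-h(s)]^2$. By Rule 1 we may replace the cells of the core by a
factor $e^{-\kappa[h(s+1)-h(s)]^2/2}$ at each step, with
$\kappa=br\sum\lambda$. Summing over intermediate times gives the new link
weight. It is the convolution, over the $b$ steps, of the product of the old
weights with this factor.

We make one exception. If a cell within distance $3$ of this part of the core is
frozen, we hold $h$ constant during these steps, so the new weight is a cut.
This accommodates all frozen cells in the core and all effects of stage (i) on
it. Put $W=0$ in that case, and $W=\exp(-C\sum\lambda)$ otherwise, with the
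sum over the same part of the core. Harris's and Jensen's inequalities and
(\ref{H3}) give
\be
\Ec W\ge\exp\Big(-\delta D\sum_{\rm zone}\rho\Big) \label{W}
\ee
for large $D$, since the core enlarged by $4$ strips lies in the zone.

Choose an integer $d$ with $b^d\ge24V_0$, and require $D\ge d+1$. By
(\ref{aV}), the product of the $n$ old weights at step $s$ has
$V\ge V_0\tilde t_s$, where $\tilde t_s=b^{-d(n-1)}\prod_it_i(s)$. By
(\ref{damp}) and the additivity of $V$, the new weight satisfies (H1) with
\[
t'=W\min\Big(1,\sum_s\tilde t_s\Big),
\]
which also satisfies (H2). By Harris's inequality, $\tilde t$ obeys (H4) with
$\tilde\jmath=\sum j_i+d(n-1)$ and $\tilde m=\sum m_i+(d+1)(n-1)\ge1$.

We claim that $\min(1,\sum\tilde t_s)$ obeys (H4) with mass $\tilde m-1$. If
$\tilde\jmath\ge1$, the sum is at most $b^{1-\tilde\jmath}\le1$, and we take
$j'=\tilde\jmath-1$. If $\tilde\jmath=0$, take $j'=0$ and put
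$\beta=e^{-\delta(1+\tilde m)}\le e^{-2\delta}$. Keeping two independent steps
gives
$\Ec\min(1,\sum\tilde t_s)\ge1-(1-\beta)^2\ge\beta e^{\delta}$, as claimed.
Harris's inequality and (\ref{W}) now give (H4) for $t'$ with the mass $m'$.

In the first zone we make the same substitution, with $h(s)$ the prescribed
boundary height. The core then contributes only a factor at each of the two
jumps of $h$. By (\ref{aV}) each factor is at least $W\prod_i(t_i/4)$. Let
$F$ be the product of these two bounds. Then (\ref{F}) follows from Harris's
inequality, (H4) and (\ref{W}).

(iv) {\em Healing.} Suppose $m'<1$. Then $j'=0$ and $\Ec t'\ge e^{-2\delta}$,
so $t'<1/2$ has probability at most $4\delta$. At each time step with
$t'\ge1/2$, apply Rule 3 with a new coin. If $t'<1/2$ or the coin fails,
freeze the cell to the right of the link. Absorb the Gaussian weights by adding
$e_0/4$ to every load of the strip.

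Next give each node of the link a new coin, owned by an adjacent cell, and
freeze its four cells if the coin fails. Go through the nodes in turn, and apply
Rule 2 with this coin to each one that is not already a corner of a frozen cell.
Here $\kappa\le8r$. The link has now disappeared, and (H1) and (H2) still hold.

The sum of $e$ over this strip and its left neighbor has grown by at most
$e_0/4+36C_0\delta\le e_0/2$. On the other hand, $m'<1$ implies
$\rho'\le1/D\le1/2$. Raising $\rho'$ to $1$ therefore restores (H3).

Finally, if the old equalities were incompatible with $q=1$, then either the new
ones are too or $F=0$, so the inequality also holds in that case. $\square$

\medskip
We next bring (\ref{height}) into the form of a network, for integer $\tau$.
Note that (\ref{cond}) implies $U\le\nu\le1$. For $s'\in[s,s+1)$ with $s$ an
integer, use
\[
[h_j(s')-h_{j-1}(s')]^2\le3[h_j(s)-h_{j-1}(s)]^2+3[h_j(s')-h_j(s)]^2
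+3[h_{j-1}(s')-h_{j-1}(s)]^2 .
\]
Column $0$ yields a factor of at least $e^{-3U}$. For each bond, the sum over
noninteger times yields a link weight, built from products and convolutions of
Gaussians. Before normalization its value at $0$ is at most $e^2$. Its value
at $1$ is at least $(J_j/2)e^{-3U}$, from paths with a single jump. Hence
$V\ge J_j/C$, and we may take $t=b^{-m}$ with an integer mass
$1\le m\le\log_b(1/J_j)+C$.

Choose $k_0$ with $\nu/U\le b^{k_0}<b\nu/U$. Define $n_{k_0}=1$ and
$n_k=bn_{k+1}+2b+1$, so that $n_0\le4b^{k_0}$. Divide each site of the chain
into $n_0$ strips by inserting real heights. By Cauchy-Schwarz and Rule 1, the
load $\lambda=3Un_0/r$ suffices. Then (H1)--(H4) hold at level $0$, with no
frozen cells and $\rho=\eta\equiv\lambda/e_0\le C\nu$.

At levels $k<k_0$ each site has $n_k$ strips, and we partition periodically.
One piece consists of the first strip of a site, the $b$ strips before it and
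the $2b$ after it. The remaining strips form blocks of $b$, which keep
$\rho=\eta$. Assign to each link the weight
\be
z=b^{(1+\sigma)(m+D\rho)}.
\ee
By (\ref{labels}), the mass of a link falls by at least $1-C\eta$ per level.
For small $c$ in (\ref{cond}) we have $(1+\sigma)(1-C\eta)\ge1$. A link that
is present at level $k\le k_0$ thus has $1\le z\le CJ^{-1-\sigma}b^{-k}$. If
it heals in the next step, its label then evolves by $\rho'=\rho/b+3\eta$, and
ends below $b^{k+1-k_0}+4\eta\le CJ^{-1-\sigma}b^{-k_0}+4\eta$.

At level $k_0$ each site is one strip, and the labels of the strips $x\ge2$
are i.i.d. Define
\[
w=\Prob({\rm link}),\qquad u=\E[z\,{\bf 1}_{\rm link}]\ge w,\qquad
\bar\rho=\E[\rho\,{\bf 1}_{\rm no\ link}].
\]
We have shown that at this level
\be
u+\bar\rho\le Cb^{-k_0}\,\E J^{-1-\sigma}+4\eta\le C\nu. \label{start}
\ee

From now on the disorder determines the partition. Consider the runs of strips
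between consecutive strips with links. A run shorter than $3b$ joins its two
links in one zone. In any other run, the first $2b$ strips end the zone on the
left. We then form blocks of $b$ until between $b$ and $2b-1$ strips remain.
These begin the next zone.

Run lengths are geometric. The number of blocks in a long run is therefore
geometric and independent of the remainder. It follows that the pieces after the
first are again i.i.d., and are independent of the first. A piece is a zone with
probability $1-(1-w)^b\le bw$. A zone has $n$ links with probability at most
$(3bw)^{n-1}$, and then has at most $4bn$ other strips. Given the lengths, all
labels are independent.

Before healing, (\ref{labels}) gives
\[
1\le z'\le b^{-1-\sigma}\,C^{\,n-1}\prod_{i=1}^nz_i\prod_{\rm other\ strips}(1+C\rho).
\]
Let $w_h$ be the probability that a piece is a zone that heals. Each link has
mean weight $u/w$. Averaging and summing the geometric series in $n$, we obtain
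for small $u+\bar\rho$ the flow inequalities
\be
u'+w_h\le b^{-\sigma}e^{C(u+\bar\rho)}\,u,\qquad\qquad
\bar\rho'\le\bar\rho+w_h. \label{flow}
\ee
For small $c$, (\ref{cond}) and (\ref{start}) give
$e^{C(u+\bar\rho)}\le b^{\sigma/2}$. Then $u+\bar\rho$ does not increase, and
by induction
\be
\bar\rho_k\le C\nu,\qquad w_k\le u_k\le C\nu\,b^{-\sigma(k-k_0)/2}
\qquad(k\ge k_0). \label{solution}
\ee
The weak links, including all composite ones, are thus irrelevant.

\medskip
We can now estimate the observables. Let $\ell_k$ be the quantity in (\ref{F})
at level $k$. For $k<k_0$ it is at most $C\nu$. For $k\ge k_0$, the first zone
contains $n$ or more massive links with probability at most $(3bw)^n$, and each
has $(m+\rho)^2\le Cz$. The part $\ell_k^\circ$ of $\ell_k$ that comes from
strips $x\ge2$ therefore has mean and variance at most $C\nu$. The label of the
first strip is at most $\ell^\circ_{k-1}$, and the $\ell_k^\circ$ are
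independent. Thus $\E\ell_k\le C\nu$. By the strong law of large numbers,
almost surely $\sum_{l\le k}\ell_l\le C\nu k$ for all large $k$.

For $k\ge k_0$, let $N_k$ be the number of sites in the first three strips of
level $k$. A piece has on average at most $b+Cw_k$ strips, and
$\sum_kw_k\le C\nu/\sigma\le C$. A strip $x\ge2$ therefore holds on average at
most $Cb^{k-k_0}$ sites. The mean growth of the first strip in one step obeys
the same bound. Hence $\E N_k\le Cb^{k-k_0}$.

Let $N\ge N_k$ and $\tau=Sb^k$ with $S\ge1$ an integer, and let $T$ be a
large multiple of $b^k$. The extra piece needed at each level lies within these
three strips. We may therefore iterate the Proposition until only the first
strip of level $k$ remains, between column $0$ and a column of zeros. This
network has no free heights, and $S+1$ of its cells have a nonzero corner. If
none of them is frozen, its ratio is at least $\prod e^{-r\lambda/2}$ over
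those cells. Harris's inequality, (\ref{H3}) and (\ref{F}) give
\be
G_{[1,N]}(1,1;Sb^k)\ge\exp\Big[-C\Big(1+\sum_{l<k}\ell_l+S\ell_k\Big)\Big].
\label{final}
\ee

Take $S=1$. Since autocorrelations decrease with $\tau$, we get
$G_{[1,\infty)}(1,1;\tau)\ge\tau^{-C\nu}$ for large $\tau$. The bound on
$G(0,0;\tau)$ follows by monotonicity and translation. Equations (\ref{SL}) and
(\ref{apriori}) below give
$G_{[1,\infty)}(1,1;N^2)\le e^{-UN/2}+X_N/2$, and hence the bound on $X_N$.

Now let $S\to\infty$ in (\ref{final}). This gives
$\Delta_N\le C\ell_kb^{-k}$ for $N\ge N_k$. If $N\ge\sqrt A$, choose the
largest $k$ with $b^{k-k_0}\le N/\sqrt A$, and apply Markov's inequality to
$N_k$ and $\ell_k$. Since $\nu b^{-k_0}\le U$, we find
$\Prob(\Delta_N>AU/N)\le CA^{-1/2}$. If $N<\sqrt A$, the single-site bound
$\Delta_N\le U/2$ suffices. This proves Theorem 1.

\medskip
We turn to the insulator, where we make the physical argument of
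Ref.~\cite{pps} into a proof. Suppose the couplings of a ferromagnetic XY model
are divided into an inner and an outer set, which share only spins in a set
$\mathcal B$. The Simon-Lieb inequality~\cite{sl} states that
$\av{{\bf s}_i\cdot{\bf s}_j}\le\sum_{a\in\mathcal B}
\av{{\bf s}_i\cdot{\bf s}_a}_{\rm inner}\av{{\bf s}_a\cdot{\bf s}_j}$, for $i$
inner and $j$ outer or in $\mathcal B$. Take as inner couplings those of an
interval $I\ni i$ and of the bonds $(a,a')$ leaving it. Add the target spin to
$\mathcal B$ if $j\in I$. A dangling bond contributes
$\varepsilon J/2+O(\varepsilon^3)$. For any $I'\supset I$ we obtain
\be
G_{I'}(i,j;\tau)\le G_I(i,j;\tau)+\sum_{(a,a')}\frac{J_{aa'}}2
\int G_I(i,a;s)\,G_{I'}(a',j;\tau-s)\,ds, \label{SL}
\ee
where $G_I=0$ if $j\notin I$. Sending all couplings in $I$ to infinity gives
\be
G_I(i,j;\tau)\le e^{-U|\tau|/2|I|},\qquad \chi_I(i,j)\le4|I|/U. \label{apriori}
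\ee
We write $B_N=1+4N/U$. Constants may now depend on $U$ and on the law of $J$.

Fix $K$ with $\max(1,K_0)<K<1/\zeta$. We first show that phonons suppress the
correlation at an open end. The complex shift
$\varphi_j\to\varphi_j+ia_j(s)$ of McBryan and Spencer~\cite{ms} gives, for
compactly supported Lipschitz $a$,
\[
\ln G_{[1,\infty)}(1,1;\tau)\le a_1(\tau)-a_1(0)+\sum_j\int ds
\Big\{\frac{\dot a_j^2}{2U}+J_j[\cosh(a_{j+1}-a_j)-1]\Big\}.
\]
Let $R_j=\min(1/J_j,R_*)$, with $R_*$ so large that
$K_*=\pi(U\E R_j)^{-1/2}<K$. Put $y_j=(K_*/\pi)\sum_{i<j}R_i$ and
\[
a_j(s)=\Phi(y_j,s)-\Phi(y_j,s-\tau),\qquad
\Phi(y,s)=\frac1{K_*}\max\Big(0,\ln\frac{\tau/2}{\sqrt{1+y^2+s^2}}\Big).
\]
The two terms have disjoint supports. The integrals over $s$ of
$(\partial_s\Phi)^2$ and $(\partial_y\Phi)^2$ are both at most
$\pi/(2K_*^2\sqrt{1+y^2})$. Also $J_jR_j\le1$, and
$|a_{j+1}-a_j|=O(1/j)$ uniformly. Each of the two terms therefore costs at most
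\[
\frac{\pi}{4K_*^2}\sum_{y_j\le\tau/2}
\frac{1/U+(K_*/\pi)^2R_j[1+O(1/j)]}{\sqrt{1+y_j^2}}
=\frac{1+o(1)}{2K_*}\ln\tau
\]
almost surely, by the law of large numbers and summation by parts. The gain is
$a_1(0)-a_1(\tau)=(2/K_*)\ln(\tau/2)$. Thus
$G_{[1,N]}(1,1;\tau)=O(\tau^{-1/K})$, uniformly in $N$. For $\tau>N$ we use
the spectral representation and the bound $\Delta_N\ge U/2N$ from
(\ref{apriori}). This gives, almost surely,
\be
\chi_{[1,N]}(1,1)=O(N^{1-1/K}). \label{end}
\ee

Now divide the chain into segments at all bonds with $J\le x$. Let $x\to0$
along a sequence on which $x^{-1-\alpha}\Prob(J\le x)$ is bounded below. The
segments are i.i.d., and their length times $x^{1+\alpha}$ is bounded in
probability. Put
\[
2\theta=1-(1+\alpha)(1-1/K)=(1+\alpha)(1/K-\zeta)>0.
\]
Call a segment $I$ {\em good} if $x\chi_I(a,a)\le x^\theta$ at both of its
ends $a$. By Cauchy-Schwarz the same bound then holds between the two ends. By
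(\ref{end}) and reflection symmetry of the law, a segment is good with
probability tending to $1$.

Take $N_0=\lceil x^{-2-\alpha}\rceil$ and a fixed integer
$n>4(2+\alpha)/\theta$. For small $x$, with probability at least $1/2$, the
first $n$ segments are good and end before $N_0$. On this event let $\beta_i$
be the larger value of $\chi_{[1,N_0]}(a,N_0)$ at the two ends $a$ of segment
$i$. Put $\beta_0=0$ and $\beta_{n+1}=B_{N_0}$. Integrating (\ref{SL}) gives
$\beta_i\le\frac12x^\theta(\beta_{i-1}+\beta_{i+1})$. By induction
$\beta_i\le x^\theta\beta_{i+1}$, so $X_{N_0}\le x^{n\theta}B_{N_0}$. Since
always $X_{N_0}\le B_{N_0}$,
\[
\E\ln(4B_{N_0}X_{N_0})\le\ln(4B_{N_0}^2)+\tfrac12n\theta\ln x<0
\]
for small $x$. Hence $\E(4B_{N_0}X_{N_0})^\gamma<1$ for some small
$\gamma>0$.

This finite-size estimate propagates to all lengths. Apply (\ref{SL}) first to
$[1,N]$ and then to $[N+1,N+N']$. With $X'_{N'}$ an independent copy of
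$X_{N'}$, we get
\[
X_{N+N'}\le B_{N+N'}X_N,\qquad X_{N+N'}\le B_{N+N'}X_NX'_{N'} .
\]
Since $B_{2N}\le2B_N$, the second bound gives
$\E(4B_{2N}X_{2N})^\gamma\le[\E(4B_NX_N)^\gamma]^2$. The first bound covers
the lengths between successive doublings. Thus $\E X_N^\gamma$ decays
exponentially. The Borel-Cantelli lemma gives $X_N\le e^{-c'N}$ for large $N$.

For $I=[i-n,i+n]$, (\ref{SL}) bounds $\chi_I(i,i\pm n)$ by $B_{2n+1}$ times
the end-to-end susceptibility of the $n$ sites on that side of $i$. Using
(\ref{SL}) again, with $G\le1$, we have almost surely for large $n$
\[
G(0,j;\tau)\le{\bf 1}_{|j|\le n}\,e^{-U|\tau|/(4n+2)}+B_{2n+1}e^{-c'n}.
\]
The choice $n=\max(|j|-1,\lceil\sqrt{|\tau|}\,\rceil)$ gives the stated decay.

It remains to bound the gap. Let $n=\lceil A\ln N\rceil$ with $A$ a large
constant. By the Borel-Cantelli lemma, for large $N$ every interval of $n$
sites in $[1,N]$ has end-to-end susceptibility at most $e^{-c'n}$. Put
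$\omega=U/(16n+8)$ and $I=[i-n,i+n]\cap[1,N]$. For each bond $(a,a')$ leaving
$I$, Cauchy-Schwarz and (\ref{apriori}) give
\[
\int e^{\omega|s|}G_I(i,a;s)\,ds\le\sqrt2\,B_{2n+1}e^{-c'n/2}\le\tfrac12 .
\]
By (\ref{SL}), the finite number
$M=\sup_{i,\tau}e^{\omega\min(|\tau|,T)}G_{[1,N]}(i,1;\tau)$ obeys
$M\le1+M/2$ for every $T$. Hence $\Delta_N\ge\omega$, and Theorem 2 is proved.

\medskip
To summarize, we have proved that the rotor chain with power-law couplings has a
superfluid phase precisely when $\alpha>0$, and have determined $U_c$ up to an
absolute factor. The threshold $\alpha=0$ and the Mott glass gap of
Ref.~\cite{akpr} are confirmed, while the shape of the boundary is the one
implied by Refs.~\cite{pps,yao}. Several questions remain open. We have not
determined the limit of $U_c/\zeta^3$, the Luttinger parameter at $U_c$, or
whether the critical singularities are of KT type. We have identified the
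superfluid by its correlations and compressibility, and have not estimated its
response to a twist. Random offset charges destroy the positivity behind
(\ref{basic}), so the Bose glass transition needs a different method.

\end{document}
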